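\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathscr{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}

\title{An Elementary Proof that First-Order Model Checking\\
is Tractable on Monadically Stable Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dreier, Eleftheriadis, M\"ahlmann, McCarty, Pilipczuk, and Toru\'nczyk
[FOCS~'24] showed that a fixed first-order sentence can be evaluated in time
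$\Oh(n^{5+\eps})$ on the $n$-vertex graphs of any monadically stable class.
We give a short and self-contained proof, with running time $\Oh(n^{3+\eps})$.
It starts from the definition of monadic stability and imports only Ramsey's
theorem and the Ehrenfeucht--Fra\"iss\'e theorem.

The main observation is that the algorithm does not need neighborhood covers of
small overlap. It suffices to control the sum of the squares of the cluster
sizes, and a greedy procedure does this. Its analysis is one application of
dependent random choice, and it takes the place of neighborhood complexity,
Welzl orders, and the theory of nowhere dense classes. We also give a simple
strategy for the Flipper game that does not rely on flip-flatness.
\end{abstract}

\section{Introduction}

In the first-order model checking problem we are given a graph $G$ and a
first-order sentence $\varphi$, and we ask whether $G\models\varphi$. Trying all
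values of the variables takes time $n^{\Oh(\|\varphi\|)}$ on an $n$-vertex
graph. The problem is \emph{fixed-parameter tractable} on a graph class if,
on that class, the exponent can be made independent of $\varphi$. Grohe,
Kreutzer, and Siebertz~\cite{GKS17} proved this for nowhere dense classes.
Dreier, Eleftheriadis, M\"ahlmann, McCarty, Pilipczuk, and
Toru\'nczyk~\cite[Theorem~1]{DEM24} extended it to \emph{monadically stable}
classes~\cite{BS85}, in which no fixed formula defines arbitrarily large
half-graphs, even with the help of vertex colors. On such a class $\C$ their
algorithm runs in time\footnote{Subscripts list the parameters on which the
hidden constant may depend.} $\Oh_{\C,\eps,\varphi}(n^{5+\eps})$, for every
$\eps>0$.

That algorithm is recursive, and its analysis has three layers.
\begin{itemize}
\item The depth of the recursion is bounded by the \emph{Flipper game} of
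Gajarsk\'y et al.~\cite{GMM23}. Their efficient strategy builds on the
flip-flatness theorem~\cite{DMST23}.
\item The branching is bounded by \emph{neighborhood covers} of overlap
$n^{\eps}$. To obtain them, \cite{DEM24} first proves that neighborhood
complexity is almost linear. This uses Shelah's branching index and a sampling
lemma to reach a setting where theorems of Dvo\v{r}\'ak~\cite{Dvo18} and of
Eickmeyer et al.~\cite{EGK17} on sparse graphs apply. A theorem of
Welzl~\cite{Wel88} then gives a vertex order from which the cover is built.
\item The answers of the recursive calls are combined by the method of Dreier,
M\"ahlmann, and Siebertz~\cite{DMS23}, based on local types and guarded formulas.
\end{itemize}

Several of these ingredients have since been improved. Welzl orders can be
computed faster~\cite{DK26}, and there are cleaner rank-preserving locality
theorems~\cite{GS26,DT26}. The bound on neighborhood complexity has been
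extended to monadically dependent classes~\cite{DMMPT26}, again by a reduction
to the nowhere dense case. Very recently, Dreier, M\"ahlmann, and
Toru\'nczyk~\cite{DMT26} solved model checking on all monadically dependent
classes in time $\Oh_{\C,\eps,\varphi}(n^{3+\eps})$. This gives a second proof
for stable classes. It combines a theorem on counting types with decompositions
of almost bounded merge-width~\cite{DMPT26}, whose construction starts from the
bound on neighborhood complexity.

\paragraph{Our contribution.}
We prove the following statement without using any of the results above.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a graph $G$ and a first-order
sentence $\varphi$, decides whether $G\models\varphi$. For every monadically
stable class $\C$ and every $\eps>0$, its running time on $n$-vertex graphs
from $\C$ is $\Oh_{\C,\eps,\varphi}(n^{3+\eps})$.
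\end{theorem}

This implies \cite[Theorem~1]{DEM24} and is a special case of~\cite{DMT26};
what is new is the proof. We keep the three layers and give a direct argument
for each.

The main change concerns covers. Suppose that a recursion has bounded depth and
spends roughly cubic time in each call. To bound its total time, it is enough
that a call on $n$ vertices recurses on sets $C$ satisfying
\[
  \sum_C |C|^2\le \Oh(n^2\log^2 n).
\]
This allows a vertex to lie in linearly many of the sets, and it is much easier
to achieve than small overlap. The left side counts pairs of vertices sharing a
set, and if there are too many of them, a random choice reveals a subdivided
biclique (Section~\ref{sec:covers}).

In the Flipper game, our strategy keeps a bounded set $S$ of vertices, tries all
flips of a partition computed from $S$, and adds to $S$ a few short walks that
show why these flips failed. One application of Ramsey's theorem proves that
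this cannot go on for long (Section~\ref{sec:game}). The recursive calls are
combined through a single lemma on Ehrenfeucht--Fra\"iss\'e games, with no
normal form for formulas (Section~\ref{sec:mc}).

\paragraph{Sources of ideas.}
The plan of recursing into the clusters of a cover, guided by a game, is that
of~\cite{GKS17,DMS23}. Clusters that are balls around the parts of a partition
are used in~\cite{DEM24}. Our count of pairs adapts the dependent random choice
argument of Alon, Krivelevich, and Sudakov~\cite{AKS03} for subdivisions, and
the greedy step is Chv\'atal's~\cite{Chv79}. Considering all flips over a
growing set of vertices comes from~\cite{GMM23}, and remembering paths between
earlier moves comes from the Splitter strategy of~\cite{GKS17}. Our grids are a
form of the coding configurations of~\cite{BS85} and of the patterns
in~\cite{GMM23,DEM24}, and our links are a finite substitute for forking, whose
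relation to flips is developed in~\cite{GMM23,PT25}.
Section~\ref{sec:mc} is a variant of the locality arguments
of~\cite{GPPT22,DMS23}, and the idea of keeping boundedly many representatives
for each quantifier is from~\cite{GGK22,DMS23}.

\section{Preliminaries}

\paragraph{Graphs and flips.}
Let $\N=\{1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$. Graphs are finite, simple,
nonempty, and given by adjacency matrices. The value $E(u,v)$ is $1$ if $u$ and
$v$ are adjacent and $0$ otherwise. For a graph $H$ and $X\subseteq V(H)$, the
set $\Ball^r_H[X]$ consists of the vertices at distance at most $r$ from $X$;
we omit braces when $X$ is a singleton. The \emph{weak diameter} of $X$ is the
largest distance in $H$ between two of its members.

Let $\PP$ be a partition of $V(G)$. Every symmetric function
$f\colon\PP^2\to\{0,1\}$ defines a \emph{$\PP$-flip} of $G$. This is the graph
on $V(G)$ in which distinct vertices $u\in P$ and $v\in Q$, for $P,Q\in\PP$,
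are adjacent if and only if $E(u,v)\ne f(P,Q)$.

\paragraph{Types.}
A \emph{colored graph} $\bG$ is a graph with a finite list of vertex subsets,
called \emph{colors}, to which formulas may refer. For a tuple $\bar a$ of
vertices, $\tp_0(\bG,\bar a)$ records the equalities, adjacencies, and colors of
its entries, and
\[
  \tp_{k+1}(\bG,\bar a)=\{\tp_k(\bG,\bar ab)\colon b\in V(\bG)\}.
\]
We use three textbook facts~\cite[Chapter~3]{Lib04}. The number and the size of
these types are bounded in terms of $k$, $|\bar a|$, and the number of colors.
The truth of a formula of quantifier rank at most $k$ at $\bar a$ can be read
off $\tp_k(\bG,\bar a)$. Finally, $\tp_k(\bG,\bar a)=\tp_k(\bG',\bar a')$ if and
only if Duplicator wins the $k$-round Ehrenfeucht--Fra\"iss\'e game between
$(\bG,\bar a)$ and $(\bG',\bar a')$.

\paragraph{Monadic stability.}
The \emph{half-graph} of order $t$ has $2t$ vertices $a_1,\ldots,a_t$,
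$b_1,\ldots,b_t$ and the edges $a_ib_j$ for $i\le j$. A class $\C$ is
\emph{monadically stable} if there are no formulas $\delta(x),\psi(x,y)$ such
that every half-graph arises from a coloring of some graph in $\C$ by taking
$\delta$ as the vertex set and $\psi$ as the edge relation.

We use this assumption only to exclude two configurations, whose vertices are
not required to be distinct. A \emph{$t$-ladder} for a binary relation $\Theta$
consists of vertices $a_i,b_j$, for $i,j\in[t]$, such that $\Theta(a_i,b_j)$
holds if and only if $i\le j$. A \emph{$t$-grid} for a sequence of binary
relations $\Theta_1,\ldots,\Theta_m$, where $m\ge2$, consists of vertices
$a_i$, $b_j$, and $y^s_{ij}$, for $i,j\in[t]$ and $s\in[m-1]$, such that
\begin{align*}
 \Theta_1(a_{i'},y^1_{ij}) &\iff i'=i,\\
 \Theta_s(y^{s-1}_{i'j'},y^s_{ij}) &\iff (i',j')=(i,j)
   \qquad\text{for }1<s<m,\\
 \Theta_m(y^{m-1}_{ij},b_{j'}) &\iff j'=j.
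\end{align*}
Thus a grid joins every $a_i$ to every $b_j$ by a private path, as in a
subdivided biclique.

\begin{lemma}\label{lem:forbidden}
Let $\C$ be monadically stable. For every formula $\psi(x,y)$ there is $t$ such
that no coloring of a graph in $\C$ has a $t$-ladder for $\psi$. The same holds
for $t$-grids and every sequence of formulas $\psi_1(x,y),\ldots,\psi_m(x,y)$
with $m\ge 2$.
\end{lemma}

\begin{proof}
Take a $4s^2$-ladder and split its indices into $2s$ consecutive blocks of size
$2s$. In a ladder the $a_i$ are pairwise distinct, and so are the $b_j$. Hence
we can pick one $a$-vertex from each odd block and one $b$-vertex from each even
block so that all $2s$ vertices are distinct. They form an $s$-ladder. Once its
two sides are marked with new colors, fixed formulas define the half-graph of
order $s$. So the size of ladders is bounded.

Given a $t$-grid, add the colors $Y_s=\{y^s_{ij}\colon i\le j\}$ for
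$s\in[m-1]$. Then the $a_i$ and $b_j$ form a $t$-ladder for the fixed formula
\[
 \exists y_1\in Y_1\ \cdots\ \exists y_{m-1}\in Y_{m-1}\quad
 \psi_1(x,y_1)\wedge\psi_2(y_1,y_2)\wedge\cdots\wedge\psi_m(y_{m-1},y).
\]
So the size of grids is bounded too.
\end{proof}

Ladders and grids contain all smaller ones, so a single $t$ serves any finite
collection of formulas and sequences.

\paragraph{Ramsey's theorem.}
The \emph{order type} of a tuple of integers records which of $<,=,>$ holds
between each two entries. We use Ramsey's theorem in the form considered by
Paris and Harrington~\cite{PH77}.

\begin{fact}\label{fact:ramsey}
For every $c\in\N$ and $h\colon\N\to\N$ there is $N$ with the following
property. For every map $\chi\colon[N]^4\to[c]$ there is a nonempty
$I\subseteq[N]$ with $|I|\ge h(\min I)$ such that the value of $\chi$ on a tuple
from $I^4$ depends only on its order type.
\end{fact}

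\begin{proof}
Otherwise the counterexamples form an infinite, finitely branching tree under
restriction, and K\H{o}nig's lemma gives a map $\N^4\to[c]$ with no such finite
$I$. But the infinite Ramsey theorem, applied once per order type, gives an
infinite set on which this map depends only on the order type. A long enough
initial segment of that set is a suitable $I$.
\end{proof}

\section{Tractability on monadically stable classes}

\subsection{Neighborhood covers of small quadratic cost}\label{sec:covers}

For any partition $\ZZ$ of $V(H)$, the sets $\Ball^r_H[Z]$ with $Z\in\ZZ$ form a
neighborhood cover: every ball of radius $r$ lies in one of them. In this
section we find a partition for which this cover is cheap.

\begin{theorem}\label{thm:cover}
Let $\C$ be monadically stable and $\ell,r\in\N$. Let $H$ be an $n$-vertex graph
obtained from an induced subgraph of a graph in $\C$ by a flip with at most
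$\ell$ parts. Given $H$ and $r$, one can compute in time $\Oh(n^3\log 2n)$ a
partition $\ZZ$ of $V(H)$ into sets of weak diameter at most $2r$ such that
\[
  \sum_{Z\in\ZZ}\bigl|\Ball^r_H[Z]\bigr|^2\le\Oh_{\C,\ell,r}(n^2\log^2 2n).
\]
\end{theorem}

Write $B[X]=\Ball^r_H[X]$, and call two vertices \emph{close} if their distance
in $H$ is at most $r$. When the parts of the flip are marked with colors,
closeness is defined in the original graph by one of finitely many formulas. By
Lemma~\ref{lem:forbidden} there is $t$, depending only on $\C,\ell,r$, such that
$H$ has no $t$-grid for the sequence of four copies of the closeness relation.

\begin{lemma}\label{lem:squares}
Let $D\ge1$ and $U\subseteq V(H)$ be such that $|B[z]|\le D$ for all $z\in U$.
For $u\in V(H)$, let $C_u=B\bigl[B[u]\cap U\bigr]$. Then
$\sum_{u\in V(H)}|C_u|^2\le 24\,t^6Dn^2$.
\end{lemma}

\begin{proof}
Put $L=8t^4$. Whenever $a\in C_w$, fix a vertex $z(a,w)\in U$ that is close to
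both $a$ and $w$. For an ordered pair of vertices let
$M(a,b)=\{w\colon a,b\in C_w\}$, and call the pair \emph{light} if
$|M(a,b)|<LD$.

\begin{claim}\label{cl:light}
If $|C_u|\ge LD$, then at least $|C_u|^2/(2t^2)$ pairs in $C_u\times C_u$ are
light.
\end{claim}

\begin{proof}
Suppose not. Draw $a_1,\ldots,a_t,b_1,\ldots,b_t$ from $C_u$ uniformly and
independently. Then, independently for all $i,j\in[t]$, draw $w_{ij}$ uniformly
from $M(a_i,b_j)$; this set contains $u$, so it is nonempty. Let
$z_{ij}=z(a_i,w_{ij})$ and $z'_{ij}=z(b_j,w_{ij})$. These two vertices are
determined by $a_i,b_j,w_{ij}$, and each of them is close to at most $D$
vertices. Consider the following events.
\begin{enumerate}
\item Some pair $(a_i,b_j)$ is light. This has probability less than
$t^2/(2t^2)=1/2$.
\item $a_{i'}$ is close to $z_{ij}$, for given $i,j$ and $i'\ne i$. As $a_{i'}$
is independent of $(a_i,b_j,w_{ij})$, this has probability at most
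$D/|C_u|\le 1/L$. The same holds for $b_{j'}$ and $z'_{ij}$, where $j'\ne j$.
\item The pair $(a_{i'},b_{j'})$ is not light and $w_{i'j'}$ is close to
$z_{ij}$, for given $(i',j')\ne(i,j)$. Conditioning on $w_{ij}$ and on all the
$a$'s and $b$'s shows that this has probability at most $D/(LD)=1/L$. The same
holds for $z'_{ij}$.
\end{enumerate}
There are at most $4t^4=L/2$ events of the last two kinds, so some outcome
avoids all the events. For this outcome the paths
$a_i,z_{ij},w_{ij},z'_{ij},b_j$ form a $t$-grid, a contradiction.
\end{proof}

A light pair lies in $C_u\times C_u$ for fewer than $LD$ vertices $u$. By
Claim~\ref{cl:light}, the sets with $|C_u|\ge LD$ therefore contribute at most
$2t^2\cdot LD\cdot n^2$ to the sum. Each of the other sets contributes at most
$LD\cdot n$. The total is at most $(2t^2+1)LDn^2\le 24\,t^6Dn^2$.
\end{proof}

It remains to apply the greedy algorithm for weighted set cover.

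\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For each power of two $D$ with $1\le D<2n$, we separately partition the set
$U=\{z\colon D/2<|B[z]|\le D\}$. Compute the sets $C_u$ of
Lemma~\ref{lem:squares}, and start with $U'=U$. While $U'\ne\emptyset$, choose
$u$ so that $Z=B[u]\cap U'$ is nonempty and $|C_u|^2/|Z|$ is smallest, add $Z$
to $\ZZ$, and remove $Z$ from $U'$. Breadth-first search finds each ball and
each $C_u$ in time $\Oh(n^2)$, and each greedy step takes time $\Oh(n^2)$ as
well. So we spend time $\Oh(n^3)$ on each $D$.

The set $Z$ lies in $B[u]$, so its weak diameter is at most $2r$. Moreover,
$B[Z]\subseteq C_u$. At every step we have
\[
 \sum_{w\in V(H)}|B[w]\cap U'|=\sum_{z\in U'}|B[z]|\ge\frac{D|U'|}{2}
 \qquad\text{and}\qquad
 \sum_{w\in V(H)}|C_w|^2\le 24\,t^6Dn^2 .
\]
The smallest ratio is at most the ratio of the sums, so
$|B[Z]|^2\le 48\,t^6n^2\cdot|Z|/|U'|$. Over all steps for one $D$, the fractions
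$|Z|/|U'|$ add up to at most $1+\frac12+\cdots+\frac1n$. Summing over the
$\Oh(\log 2n)$ values of $D$ gives the bound.
\end{proof}

\subsection{A strategy for Flipper}\label{sec:game}

We use the following variant of the Flipper game on a graph $G$, with a
parameter $R\in\N$. The players maintain an \emph{arena} $A\subseteq V(G)$,
initially $V(G)$. In each round Flipper either ends the game or announces a
partition $\PP$ of $A$ and a $\PP$-flip $H$ of $G[A]$. Connector then replaces
$A$ by a nonempty subset whose weak diameter in $H$ is at most $R$.

\begin{theorem}\label{thm:game}
Flipper has a strategy, computable from $G$ and $R$, with the following
property. For every monadically stable $\C$ and every $R$ there is $\ell$ such
that, in every play on a graph from $\C$, she ends the game after at most $\ell$
rounds, her partitions have at most $\ell$ parts, and the last arena has at most
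$\ell$ vertices. With access to data stored earlier in the play, each of her
moves takes time $\Oh_{\C,R}(|A|^3)$, where $A$ is the current arena.
\end{theorem}

The idea is to give each vertex $y$ a representative $\rho(y)$ and to predict
$E(x,y)$ by $E(x,\rho(y))$. For a graph $F$ and a map $\rho\colon V(F)\to V(F)$,
we make three definitions.
\begin{itemize}
\item There is an \emph{arc} from $x$ to $y$ if the prediction fails, that is,
if $E(x,y)\ne E(x,\rho(y))$.
\item Vertices $x$ and $y$ \emph{clash} if the two predictions for the pair
differ, that is, if $E(x,\rho(y))\ne E(\rho(x),y)$.
\item The partition $\PP_\rho$ puts $x$ and $x'$ in one part if
$\rho(x)=\rho(x')$ and they have the same neighbors in the image of $\rho$.
\end{itemize}

\begin{lemma}\label{lem:witness}
Let $v\in V(F)$, and let $X$ be the set of vertices reachable from $v$ along at
most $R$ arcs. If no two vertices of $X$ clash, then $\Ball^R_H[v]\subseteq X$
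for some $\PP_\rho$-flip $H$ of $F$.
\end{lemma}

\begin{proof}
For parts $P,Q\in\PP_\rho$, the value $E(x,\rho(y))$ is the same for all
$x\in P$ and $y\in Q$; call it $f(P,Q)$. If both parts meet $X$, then
$f(P,Q)=f(Q,P)$, because there is no clash. Hence some symmetric function agrees
with $f$ on all pairs $(P,Q)$ in which $P$ meets $X$. In the flip $H$ that it
defines, every edge $xy$ with $x\in X$ is an arc from $x$ to $y$. By induction
along the path, every path of length at most $R$ from $v$ in $H$ follows arcs.
\end{proof}

\paragraph{The strategy.}
Flipper plays in phases $i=1,2,\ldots$, starting with $A_1=V(G)$ and
$S_1=\emptyset$. Phase $i$ has four steps.
\begin{enumerate}
\item Group the vertices of the arena $A_i$ by their neighborhoods in $S_i$, and
choose a representative in each group. Let $\rho_i\colon A_i\to A_i$ send each
vertex to its representative. Call the resulting arcs and clashes in $G[A_i]$
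the \emph{$i$-arcs} and \emph{$i$-clashes}.
\item Play all $\PP_{\rho_i}$-flips of $G[A_i]$, one per round, each restricted
to the current arena. Let $A_{i+1}$ be the arena after these rounds. Restriction
cannot decrease distances, so $A_{i+1}$ has weak diameter at most $R$ in every
$\PP_{\rho_i}$-flip of $G[A_i]$.
\item If $A_{i+1}\subseteq\{v_1,\ldots,v_{i-1}\}$, end the game. Otherwise
choose $v_i\in A_{i+1}$ different from $v_1,\ldots,v_{i-1}$.
\item For every $k<i$, both $v_k$ and $v_i$ lie in $A_{k+1}$. By
Lemma~\ref{lem:witness}, walks from $v_i$ along at most $R$ $k$-arcs reach
either $v_k$ or two vertices forming a $k$-clash. Let $W_{ki}$ be the vertex set
of one or two walks that show this. Put
$S_{i+1}=S_i\cup\bigcup_{k<i}W_{ki}$.
\end{enumerate}
Let $p=2R+1$. Then $|W_{ki}|\le p$ and $|S_i|\le pi^2$, so the image of $\rho_i$
has at most $2^{pi^2}$ elements. Hence the number of parts and the number of
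rounds in phase $i$ are bounded in terms of $i$ and $R$. In step~1, Flipper also
runs a breadth-first search of depth $R$ along $i$-arcs from every vertex of
$A_i$. She stores the search tree and, if the tree contains an $i$-clash, one
such pair. This takes time $\Oh(|A_i|^3)$, and later she reads the walks of
step~4 off these records. Theorem~\ref{thm:game} thus follows from the next
lemma.

\begin{lemma}\label{lem:phases}
On graphs from a monadically stable class $\C$, the number of phases is bounded
in terms of $\C$ and $R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forbidden}, fix $t$ such that no graph in $\C$ has a
$t$-ladder for $E$ or $\neg E$, or a $t$-grid for a sequence of at most $2p$
relations from $\{E,\neg E\}$. Suppose that $N$ phases are completed. For
$k<i\le N$, list $W_{ki}$ as $x_1(k,i),\ldots,x_p(k,i)$, with repetitions
allowed and with $x_1(k,i)=v_i$. Put
\[
  z_0(k,i)=v_k\qquad\text{and}\qquad z_c(k,i)=\rho_k(x_c(k,i))
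  \quad\text{for }c\in[p].
\]
We call the functions $x_1,\ldots,x_p,z_0,\ldots,z_p$ \emph{arrays}.

For $k<i$ and $k'<i'$, let $\chi(k,i,k',i')$ record all equalities and
adjacencies among the values of the arrays at $(k,i)$ and at $(k',i')$; on other
tuples let $\chi$ be constant. The number of possible values of $\chi$ depends
only on $p$. So if $N$ is large enough in terms of $p$ and $t$,
Fact~\ref{fact:ramsey} gives a set $I$ on which $\chi$ depends only on the order
type, and such that
\[
  |I|\ge 2^{p^2(\min I)^2}+2t+2 .
\]
From now on all indices come from $I$. In particular, two arrays that agree at
one pair are equal. We will derive a contradiction.

\begin{claim}\label{cl:rep}
Each $z_c(k,i)$ depends only on $k$.
\end{claim}

\begin{proof}
This is clear for $z_0$. For $k=\min I$, the tuple
$(z_1(k,i),\ldots,z_p(k,i))$ takes at most $2^{p^2k^2}<|I|-1$ values, so it is
the same for some $i<i'$. Since $\chi$ records equalities, this holds for all
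$k<i<i'$.
\end{proof}

The next claim is the familiar fact that, in a stable theory, the order of an
indiscernible sequence does not matter~\cite{She90}.

\begin{claim}\label{cl:order}
Let $x,y$ be arrays. Provided that $k\ne i'$ and $k'\ne i$, the value
$E(x(k,i),y(k',i'))$ depends only on whether $k=k'$ and whether $i=i'$.
\end{claim}

\begin{proof}
Two order types with the same equalities are joined by a sequence of swaps, each
exchanging an unprimed index $j$ with a primed index $j'$ next to it in the
order. Suppose that some swap changes the value. Place the other indices, of
which there are at most two, at the ends of $I$, leaving $2t$ consecutive
elements in which $j$ and $j'$ can move. Letting $j$ range over the odd
positions and $j'$ over the even ones gives a $t$-ladder for $E$ or $\neg E$.
\end{proof}

Let $g(x,y)$ be the value of $E(x(k,i),y(k',i'))$ for four distinct indices. For
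all $c,d\in[p]$ we have
\begin{equation}\label{eq:generic}
  g(x_c,z_d)=g(x_c,x_d)=g(x_d,x_c).
\end{equation}
The second equality holds because $E$ is symmetric. For the first, take
$k'<i'<k<i$. Then $x_c(k',i')\in S_k$, and $x_d(k,i)$ has the same neighbors in
$S_k$ as its representative $z_d(k,i)$.

Say that arrays $x$ and $y$ are \emph{linked} if $E(x(k,i),y(k,i))\ne g(x,y)$;
this does not depend on the pair $(k,i)$. An array is \emph{rooted} if it can be
reached from $x_1$ by a possibly empty sequence of links.

\begin{claim}\label{cl:rooted}
None of the arrays $z_0,\ldots,z_p$ is rooted.
\end{claim}

\begin{proof}
Otherwise there is a sequence $x_1=y_0,y_1,\ldots,y_m=z_c$ with $m\le 2p$ in
which consecutive arrays are linked. The array $y_0(k,i)=v_i$ depends only on
$i$, and by Claim~\ref{cl:rep} the array $y_m$ depends only on $k$. As the $v_i$
are distinct, $m\ge1$. For $s\in[m]$, let $\Theta_s(u,w)$ be the relation
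$E(u,w)\ne g(y_{s-1},y_s)$, which is either $E$ or $\neg E$.

Let $K$ consist of the first $t+1$ elements of $I$, and $J$ of the last $t+1$.
For $k,k'\in K$ and $i,i'\in J$, consider the statement
\[
  \Theta_s\bigl(y_{s-1}(k,i),\,y_s(k',i')\bigr).
\]
It is true if $k=k'$ and $i=i'$, and false if $k\ne k'$ and $i\ne i'$. Call the
step $s$ \emph{$k$-blind} if the statement is true when $k\ne k'$ and $i=i'$,
and \emph{$i$-blind} if it is true when $k=k'$ and $i\ne i'$. These notions are
well defined by Claim~\ref{cl:order}.

Since $y_0$ ignores $k$, step $1$ is $k$-blind and not $i$-blind. Since $y_m$
ignores $i$, step $m$ is $i$-blind. Let $\beta>1$ be the first $i$-blind step,
and let $\alpha$ be the last $k$-blind step before $\beta$. The steps strictly
between $\alpha$ and $\beta$ are neither $k$-blind nor $i$-blind. Fix $k_0\in K$
and $i_0\in J$. For $i\in J\setminus\{i_0\}$ and $k\in K\setminus\{k_0\}$, take
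\[
  a_i=y_{\alpha-1}(k_0,i),\qquad
  y_\alpha(k,i),\ \ldots,\ y_{\beta-1}(k,i),\qquad
  b_k=y_\beta(k,i_0).
\]
These vertices form a $t$-grid for $\Theta_\alpha,\ldots,\Theta_\beta$, a
contradiction.
\end{proof}

Now fix a pair $k<i$ and write $\hat x_c=x_c(k,i)$. If $x_c$ is rooted, then by
Claim~\ref{cl:rooted} it is not linked to any $z_d$, so \eqref{eq:generic} gives
\begin{equation}\label{eq:predict}
  E(\hat x_c,\rho_k(\hat x_d))=g(x_c,x_d)\qquad\text{for all }d\in[p].
\end{equation}
If in addition there is a $k$-arc from $\hat x_c$ to $\hat x_d$, then
$E(\hat x_c,\hat x_d)\ne g(x_c,x_d)$, so $x_d$ is rooted too. Following the
walks that make up $W_{ki}$, we conclude that all of $x_1,\ldots,x_p$ are
rooted. Hence none of them equals $z_0$, which means that $v_k\notin W_{ki}$.
Also, \eqref{eq:predict} and the symmetry of $g$ show that $W_{ki}$ contains no
$k$-clash. This contradicts the choice of $W_{ki}$.
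\end{proof}

\subsection{Model checking}\label{sec:mc}

Fix $r\in\N$, a colored graph $\bG$, a partition $\PP$ whose parts are among the
colors of $\bG$, and a $\PP$-flip $H$. For a nonempty set $X$ of vertices, let
$\bG\langle X\rangle$ be the colored subgraph of $\bG$ induced by
$\Ball^r_H[X]$, with $r+1$ new colors that record the distance from $X$ in $H$.

\begin{lemma}\label{lem:local}
Let $2^k\le r$, and let $u\in X$ and $v\in Y$ satisfy
$\tp_k(\bG\langle X\rangle,u)=\tp_k(\bG\langle Y\rangle,v)$. If $X=Y$ or
$\dist_H(X,Y)>2r+1$, then $\tp_k(\bG,u)=\tp_k(\bG,v)$.
\end{lemma}

\begin{proof}
The colors of two vertices tell whether the pair was flipped. So a
color-preserving partial map is a partial isomorphism for the edges of $\bG$ if
and only if it is one for the edges of $H$. We may therefore assume that $\bG$
and $H$ have the same edges.

Suppose first that $X=Y$. Fix a winning strategy $\sigma$ of Duplicator in the
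$k$-round game between $(\bG\langle X\rangle,u)$ and $(\bG\langle X\rangle,v)$.
Call the distance of a vertex from $X$ its \emph{level}. In the game between
$(\bG,u)$ and $(\bG,v)$, Duplicator keeps a threshold $d$, initially $0$. When
$j$ rounds remain, she ensures that $d+2^j\le 2^k$ and that every pair of
pebbles is of one of two kinds.
\begin{itemize}
\item \emph{Inner}: both pebbles have level at most $d$. The inner pairs,
starting with $(u,v)$, form a play according to $\sigma$.
\item \emph{Outer}: both pebbles lie on the same vertex, whose level exceeds
$d+2^j$.
\end{itemize}
If Spoiler picks a vertex of level at most $d+2^{j-1}$, she answers according to
$\sigma$, which preserves levels, and increases $d$ by $2^{j-1}$. Otherwise she
picks the same vertex as Spoiler. Both answers maintain the invariant. At the
end, the levels of an inner and an outer pebble differ by at least $2$, so they
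lie on distinct, non-adjacent vertices. Hence Duplicator wins.

If $\dist_H(X,Y)>2r+1$, then $\bG\langle X\cup Y\rangle$ is the disjoint union
of $\bG\langle X\rangle$ and $\bG\langle Y\rangle$. Duplicator wins the
$k$-round game between $(\bG\langle X\cup Y\rangle,u)$ and
$(\bG\langle X\cup Y\rangle,v)$ by running two copies of her strategy for
$\bG\langle X\rangle$ and $\bG\langle Y\rangle$. One copy starts from $(u,v)$
and matches the $X$-part on the left with the $Y$-part on the right. The other
matches the two remaining parts. Now apply the first case to $X\cup Y$.
\end{proof}

We now have everything needed for the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the quantifier rank of $\varphi$, and put $r=2^q$ and $R=16r$.
Flipper follows the strategy of Theorem~\ref{thm:game}. We describe a recursive
procedure whose input is a position of the game with arena $A$, a coloring $\bA$
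of $G[A]$, and a rank $k\le q$. It returns $\tp_k(\bA,v)$ for every $v\in A$.
The call for the initial position and $k=q$ decides whether $G\models\varphi$.

\paragraph{The procedure.}
If $k=0$, or if Flipper ends the game, compute the types from the definition.
Otherwise let $\PP,H$ be her move, and let $\bG$ be $\bA$ with the parts of
$\PP$ added as colors. To \emph{recurse on $X$} means to call the procedure on
$\bG\langle X\rangle$ with the same $k$, in the position where Connector has
answered with $\Ball^r_H[X]$.
\begin{enumerate}
\item Compute the partition $\ZZ$ of Theorem~\ref{thm:cover} for $H$ and $r$.
Recurse on every $Z\in\ZZ$, and give each $v\in Z$ the \emph{label}
$\tp_k(\bG\langle Z\rangle,v)$.
\item For every label $\tau$ that occurs, pick a vertex $u_\tau$ with this label
and recurse on $X_\tau=\Ball^{6r+1}_H[u_\tau]$. Split the vertices with label
$\tau$ into \emph{groups}: those outside $X_\tau$ form one group, and those
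inside are grouped by $\tp_k(\bG\langle X_\tau\rangle,\cdot)$.
\item In every nonempty group pick a vertex $a$. Let $\bA^a$ be $\bA$ with two
new colors, marking $a$ and its neighborhood. Call the procedure on $\bA^a$ with
rank $k-1$, in the current position. From the result compute $\tp_k(\bA,a)$, and
return it for all vertices of the group.
\end{enumerate}

\paragraph{Correctness.}
Connector's answers have weak diameter at most $4r$ in step~1 and at most
$14r+2\le R$ in step~2, so they are legal.

All vertices of a group have the same type $\tp_k$ in $\bG$, and hence in $\bA$.
For a group inside $X_\tau$ this is the first case of Lemma~\ref{lem:local}. If
$v\notin X_\tau$ has label $\tau$, then the parts of $\ZZ$ containing $v$ and
$u_\tau$ are at distance more than $(6r+1)-4r=2r+1$. So
$\tp_k(\bG,v)=\tp_k(\bG,u_\tau)$ by the second case.

In step~3, the type $\tp_0(\bA,a\bar b)$ is determined by $\tp_0(\bA^a,\bar b)$
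and the colors of $a$. By induction on $j$, the same is true of $\tp_j$. Thus
the call yields $\{\tp_{k-1}(\bA,ab)\colon b\in A\}$, which is $\tp_k(\bA,a)$.

\paragraph{Running time.}
Let $G\in\C$, and let $\ell$ be given by Theorem~\ref{thm:game}. Constants below
depend on $\C$ and $q$. Every recursive call plays one more round or decreases
$k$, so the recursion has depth at most $\ell+q$. Each level adds boundedly many
colors. Hence all types have bounded size, and every call has boundedly many
labels and groups. Steps~2 and~3 therefore make boundedly many calls. Together
with Theorem~\ref{thm:cover}, this shows that the arenas $A'$ of the children of
a call with arena $A$ satisfy
\[
  \sum_{A'}|A'|^2\le\Oh(|A|^2\log^2 2n).
\]
By induction on the depth, the sum of $|A|^2$ over all calls is
$\Oh(n^2\log^{2(\ell+q)}2n)$.

Apart from its children, a call computes one move of Flipper, one partition
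$\ZZ$, and $\Oh(|A|)$ colored subgraphs; data from earlier rounds are passed by
reference. When the game has ended, $|A|\le\ell$ and the types are found in
bounded time. So a call takes time $\Oh(|A|^3\log 2n)\le\Oh(|A|^2\cdot n\log 2n)$.
The total is $\Oh(n^3\log^{2(\ell+q)+1}2n)$, which is
$\Oh_{\C,\eps,\varphi}(n^{3+\eps})$ for every $\eps>0$. The constants $\ell$
and $t$ appear only in the analysis, so the algorithm does not depend on $\C$
or $\eps$.
\end{proof}

\section{Conclusions}

The proof uses monadic stability only through the absence of large ladders and
grids. It bypasses the structural results of~\cite{DEM24} and does not reprove
them: we obtain neither the bound on neighborhood complexity nor covers of small
overlap, and we do not address the hardness theorem of that paper. Because
Fact~\ref{fact:ramsey} is proved by compactness, we also give no explicit bound
on the dependence on $\varphi$.

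Theorem~\ref{thm:cover} needs only the absence of grids. Ladders are excluded
separately only in Claim~\ref{cl:order}, which concerns the depth of the
recursion. It would be interesting to know whether a quadratic cost, as used
here, can also replace neighborhood complexity in the algorithm for monadically
dependent classes~\cite{DMPT26,DMT26}.

\begin{thebibliography}{DMMPT26}

\bibitem[AKS03]{AKS03}
N.~Alon, M.~Krivelevich, and B.~Sudakov.
Tur\'an numbers of bipartite graphs and related Ramsey-type questions.
\emph{Combin. Probab. Comput.}, 12:477--494, 2003.

\bibitem[BS85]{BS85}
J.~T. Baldwin and S.~Shelah.
Second-order quantifiers and the complexity of theories.
\emph{Notre Dame J. Formal Logic}, 26(3):229--303, 1985.

\bibitem[Chv79]{Chv79}
V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Math. Oper. Res.}, 4(3):233--235, 1979.

\bibitem[DEM$^+$24]{DEM24}
J.~Dreier, I.~Eleftheriadis, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, and
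S.~Toru\'nczyk.
First-order model checking on monadically stable graph classes.
In \emph{FOCS 2024}, pages 21--30. Theorem numbers refer to arXiv:2311.18740.

\bibitem[DK26]{DK26}
J.~Dreier and C.~Kuske.
Near-linear time computation of Welzl orders on graphs with linear neighborhood
complexity. arXiv:2602.14625, 2026.

\bibitem[DMMPT26]{DMMPT26}
J.~Dreier, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, and S.~Toru\'nczyk.
Neighborhood complexity and radius-1 merge-width in monadically dependent graph
classes. arXiv:2607.10941, 2026.

\bibitem[DMPT26]{DMPT26}
J.~Dreier, N.~M\"ahlmann, M.~Pilipczuk, and S.~Toru\'nczyk.
Monadically dependent graph classes have almost bounded merge-width.
arXiv:2611.06804, 2026.

\bibitem[DMS23]{DMS23}
J.~Dreier, N.~M\"ahlmann, and S.~Siebertz.
First-order model checking on structurally sparse graph classes.
In \emph{STOC 2023}, pages 567--580.

\bibitem[DMST23]{DMST23}
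J.~Dreier, N.~M\"ahlmann, S.~Siebertz, and S.~Toru\'nczyk.
Indiscernibles and flatness in monadically stable and monadically NIP classes.
In \emph{ICALP 2023}, pages 125:1--125:18.

\bibitem[DMT26]{DMT26}
J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk.
First-order model checking on monadically dependent graph classes.
arXiv:2611.08143, 2026.

\bibitem[DT26]{DT26}
J.~Dreier and S.~Toru\'nczyk.
A rank-preserving locality theorem. arXiv:2606.23180, 2026.

\bibitem[Dvo18]{Dvo18}
Z.~Dvo\v{r}\'ak.
Induced subdivisions and bounded expansion.
\emph{European J. Combin.}, 69:143--148, 2018.

\bibitem[EGK$^+$17]{EGK17}
K.~Eickmeyer, A.~C. Giannopoulou, S.~Kreutzer, O.~Kwon, M.~Pilipczuk,
R.~Rabinovich, and S.~Siebertz.
Neighborhood complexity and kernelization for nowhere dense classes of graphs.
In \emph{ICALP 2017}, pages 63:1--63:14.

\bibitem[GGK22]{GGK22}
J.~Gajarsk\'y, M.~Gorsky, and S.~Kreutzer.
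Differential games, locality, and model checking for FO logic of graphs.
In \emph{CSL 2022}.

\bibitem[GKS17]{GKS17}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{J. ACM}, 64(3):17:1--17:32, 2017.

\bibitem[GMM$^+$23]{GMM23}
J.~Gajarsk\'y, N.~M\"ahlmann, R.~McCarty, P.~Ohlmann, M.~Pilipczuk,
W.~Przybyszewski, S.~Siebertz, M.~Soko{\l}owski, and S.~Toru\'nczyk.
Flipper games for monadically stable graph classes.
In \emph{ICALP 2023}, pages 128:1--128:16.

\bibitem[GPPT22]{GPPT22}
J.~Gajarsk\'y, M.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk.
Twin-width and types. In \emph{ICALP 2022}.

\bibitem[GS26]{GS26}
M.~Grohe and N.~Schweikardt.
A rank-preserving Gaifman normal form. arXiv:2606.11993, 2026.

\bibitem[Lib04]{Lib04}
L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.

\bibitem[PH77]{PH77}
J.~Paris and L.~Harrington.
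A mathematical incompleteness in Peano arithmetic.
In \emph{Handbook of Mathematical Logic}, pages 1133--1142. North-Holland, 1977.

\bibitem[PT25]{PT25}
W.~Przybyszewski and S.~Toru\'nczyk.
Flipping and forking. arXiv:2505.16745, 2025.

\bibitem[She90]{She90}
S.~Shelah. \emph{Classification Theory and the Number of Non-Isomorphic Models}.
North-Holland, second edition, 1990.

\bibitem[Wel88]{Wel88}
E.~Welzl.
Partition trees for triangle counting and other range searching problems.
In \emph{SoCG 1988}, pages 23--33.

\end{thebibliography}

\end{document}
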